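# Robust PCA for densities from two draws per density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Principal component analysis in Bayes spaces treats densities as observed, although usually only a sample from each density is available. We study the standard latent model, in which the centered logratio of the density is a Gaussian process. We prove that two draws per density determine its mean and its entire covariance operator, with a Lipschitz bound on the covariance that involves neither smoothness nor dimension. The reason is that the Gaussian log-partition function becomes concave in the covariance once the mean density is held fixed. The covariance can therefore be estimated by a concave program. We then determine, up to a logarithmic factor, the minimax rate of robust PCA for every number of densities, every number of draws and every contamination level up to 1/2. As a by-product, the squared Wasserstein distance from $N(0,\Sigma)$ to any fixed law is convex in $\Sigma$.

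## 1 Introduction

Densities and other relative functional data are commonly analyzed in a Bayes space, whose geometry depends only on ratios (Egozcue et al., 2006). Dimension reduction in this space is provided by simplicial functional PCA (Hron et al., 2016), and a robust version was proposed by Oguamalam et al. (2024). Both methods take densities as input. When the data consist of draws, as in the first simulation of the latter paper, each density is estimated beforehand. This requires many draws per density. Working directly with the draws is an active concern in the field (Czolková et al., 2026).

Steyer and Greven (2023) model the centered logratio (clr) of the density as a latent Gaussian process in a finite basis. They fit it by Monte Carlo EM and ask whether consistency extends to infinite dimensions. On a finite domain, this is the logistic-normal model of Aitchison and Shen (1980), widely used for compositional counts and topic models (Billheimer et al., 2001; Blei and Lafferty, 2007).

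A more basic question comes first: do finitely many draws per density determine the principal functions at all? For ordinary functional data, the covariance is a moment of two measurements, and the minimax theory rests on this (Cai and Yuan, 2010; Yan and Yao, 2026). For log-Gaussian Cox processes, it is the logarithm of the pair correlation function (Møller et al., 1998). For densities, the random normalizing integral couples all parameters, and the moments have no closed form. Identification from two moments is known for two categories (arXiv:2612.32361, Supplement S8). We know of no such result for a general number of categories or for functions.

This paper proves the following.

1. **Two draws suffice.** The law of two draws determines the Bayes mean and covariance, and the covariance is a Lipschitz function of that law (Theorem 3.2).
2. **The problem is concave.** On every finite partition, the covariance is the unique maximizer of a strongly concave function (Theorem 3.1). This gives a consistent estimator in infinite dimensions (Corollary 4.1).
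3. **The optimal robust rate.** Suppose that there are $n$ densities of Sobolev smoothness $r$, with $m\ge2$ draws each, and that a fraction $\varepsilon$ of the samples is arbitrary. Up to a logarithmic factor, the minimax error for the covariance and the leading principal function is (Theorem 4.1)

$$\rho=n^{-1/2}+\varepsilon+(nm)^{-\frac{r}{2r+1}}+(\varepsilon/m)^{\frac{2r}{2r+1}}. \tag{1}$$

The key step is an exact formula for the curvature of the multinomial covariance matrix. It shows that this matrix is log-concave in the sense of Nakano, a notion introduced for real matrix weights by Raufi (2013). We combine the formula with the $L^2$ method by which Cordero-Erausquin (2019) extended the Brascamp–Lieb variance inequality to such weights. That method is his, and we reproduce the part we need.

Section 2 introduces the model. Section 3 contains the concavity and identification theorems, and Section 4 the estimator and its rate. Section 5 concludes. All proofs are given in the Supplement.

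## 2 Preliminaries

### 2.1 Bayes space

Let $(I,dt)$ be a probability space with a countably generated $\sigma$-field. The main examples are $[0,1]$ and a finite set with positive weights. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(I)$ or $L^2(I^2)$. For a kernel, $\|\cdot\|$ is thus the Hilbert–Schmidt norm.

The map $\operatorname{clr}(f)=\log f-\int\log f$ identifies the Bayes space isometrically with the space $L_0^2(I)$ of square integrable functions with zero integral. The Bayes mean and covariance of a random density $X$ correspond to the mean $\mu$ and covariance kernel $C$ of $Z=\operatorname{clr}(X)$. The principal functions are the eigenfunctions $\xi_j$ of $C$, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$. We use the Karhunen–Loève version of $Z$. In particular, $\operatorname{diag}C(t)=C(t,t)=\sum_j\lambda_j\xi_j(t)^2$ is determined almost everywhere by the operator $C$.

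### 2.2 Moments of Gaussian random densities

**Definition 2.1.** For $B>0$, the class $\mathcal G(B)$ consists of the random densities $X=e^Z/\int e^Z$ such that $Z$ is a Gaussian element of $L_0^2(I)$ with $|\mu|\le B$ and $\operatorname{diag}C\le B^2$.

Every logistic-normal composition belongs to some $\mathcal G(B)$. So does every Gaussian model with continuous paths on $[0,1]$. The densities of one draw and of two draws from the same $X$ are

$$p(t)=\mathbb E X(t),\qquad g(s,t)=\mathbb E[X(s)X(t)].$$

It is convenient to replace the mean by

$$\eta=\operatorname{clr}(\mathbb Ee^Z)=\mu+\tfrac12(\operatorname{diag}C-\operatorname{tr}C).$$

The symbol $\lesssim$ hides constants that depend only on $B$, and also on $r$ where smoothness is assumed.

**Lemma 2.1.** *Let $X=e^Z/\int e^Z$, where $Z$ is Gaussian with bounded mean and $\operatorname{diag}C\le B^2$. Put $\bar\eta=\log\mathbb Ee^Z-\log\mathbb E\int e^Z$. Then, for all $k\ge1$ and $t_1,\dots,t_k\in I$,*

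$$\Big|\log\mathbb E\prod_{i=1}^kX(t_i)-\sum_{i=1}^k\bar\eta(t_i)\Big|\le2k^2B^2 .$$

*In particular, $|\log p|\le b:=2B+3B^2$ in $\mathcal G(B)$. Whenever $|\log p|\le b$, these moments lie between two positive constants that depend only on $B$ and $k$.*

**Lemma 2.2.** *Let $Z,Z'$ be jointly Gaussian and define models in $\mathcal G(B)$. Then*

$$\|g-g'\|+\|C-C'\|+\|\eta-\eta'\|\lesssim(\mathbb E\|Z-Z'\|^2)^{1/2}.$$

### 2.3 Sampling and contamination

We observe $n$ independent units. With probability $1-\varepsilon$, a unit consists of $m$ conditionally independent draws from a fresh, unobserved copy of $X$. Otherwise it follows an arbitrary law $Q$ on $I^m$. This is the model of Huber (1964) at the level of units. It covers outlying densities as well as corrupted samples.

One draw is never enough, since the deterministic density $p$ gives the same observations as $X$. Without a distributional assumption, no fixed number of draws is enough.

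**Proposition 2.1.** *For every $m$ there are two random densities on $[0,1]$, with values in $[1/2,3/2]$, for which $m$ draws have the same law and the first principal functions are orthogonal.*

## 3 Identification from two draws

### 3.1 A concave criterion for compositions

In this subsection $I$ is finite. For a positive density $p$, a positive semidefinite matrix $C$ and $W\sim N(0,C)$, define

$$\Psi(p,C)=\min_\eta\Big\{\mathbb E\log\int e^{\eta+W-\frac12\operatorname{diag}C}-\langle p,\eta\rangle\Big\}. \tag{2}$$

Modulo constants, the objective is strictly convex and coercive. Its minimizer $\eta_{p,C}$, normalized to have zero integral, is the unique $\eta$ for which $X\propto e^{\eta+W-\operatorname{diag}C/2}$ has mean $p$. This is the inversion of choice probabilities familiar from discrete choice models (Berry, 1994). Let $g_{p,C}$ be the pair density of this $X$.

The dependence on $C$ is the difficult part. For a symmetric kernel $\Delta$, put $\Delta X=\int\Delta(\cdot,t)X(t)\,dt$ and

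$$|\Delta|_X^2=\frac14\int_{I^4}\big[\Delta(s,t)-\Delta(s',t)-\Delta(s,t')+\Delta(s',t')\big]^2X(s)X(t)X(s')X(t'). \tag{3}$$

Write $\operatorname{Var}_X(u)=\int u^2X-(\int uX)^2$.

**Proposition 3.1.** *Let $X\propto e^Z$, where $Z$ is Gaussian with any mean and $\operatorname{diag}C\le B^2$. For every symmetric $\Delta$,*

$$\min_u\mathbb E\operatorname{Var}_X(\Delta X-u)\le\frac{B^2}{1+2B^2}\,\mathbb E|\Delta|_X^2, \tag{4}$$

*where the minimum is over deterministic functions $u$.*

Concavity of $\Psi$ will be equivalent to (4) with the constant $1/2$. Since $B^2/(1+2B^2)<1/2$ for every $B$, no smallness condition is needed.

Let $\mathcal P$ be the set of densities with $|\log p|\le b$. Let $\mathcal C$ be the set of positive semidefinite $C$ with $\int C(\cdot,t)\,dt=0$ and $\operatorname{diag}C\le B^2$. Both sets are convex and compact.

**Theorem 3.1.** *Let $I$ be finite.*

*(i) For every positive density $p$, the function $\Psi(p,\cdot)$ is concave on the positive semidefinite cone, with gradient $-\frac12g_{p,C}$.*

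*(ii) Let $(p_i,C_i)\in\mathcal P\times\mathcal C$ for $i=0,1$, and put $\Delta=C_1-C_0$ and $\delta=p_1-p_0$. Then*

$$\langle\Delta,\,g_{p_1,C_1}-g_{p_0,C_0}\rangle\ge c_1\|\Delta\|^2-c_2\|\Delta\|\,\|\delta\|, \tag{5}$$

$$\|\eta_{p_1,C_1}-\eta_{p_0,C_0}\|\le c_2(\|\Delta\|+\|\delta\|). \tag{6}$$

*The constants $c_1,c_2>0$ depend only on $B$, and not on the number of parts or their weights.*

### 3.2 Identification for density data

Because the constants are dimension-free, the result passes to general $I$.

**Theorem 3.2.** *Any two models in $\mathcal G(B)$ satisfy*

$$\|C_1-C_0\|+\|\eta_1-\eta_0\|\lesssim\|g_1-g_0\| .$$

*Consequently, the law of two draws determines $\mu$ and $C$.*

The inequality is stated for $\eta$ because the diagonal of a kernel is not continuous in the Hilbert–Schmidt norm. For finite $I$, the theorem says that a logistic-normal composition is determined by its ordinary mean and covariance matrix.

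The concavity also has a consequence outside compositional data analysis. It shows that the search for the nearest Gaussian in Wasserstein distance, considered for example by Wang and Wei (2026), is a convex problem in the covariance.

**Corollary 3.1.** *For every law $\nu$ on $\mathbb R^k$ with finite second moment, the map $\Sigma\mapsto W_2^2(N(0,\Sigma),\nu)$ is convex on the positive semidefinite cone.*

## 4 Robust PCA for sampled densities

### 4.1 Bayes covariance estimation

Let $\hat g\in L^2(I^2)$ be any estimate of the pair density. Let $\mathcal A$ be a finite partition of $I$ into cells of positive measure. We identify functions on the set of cells with step functions, and use $\mathcal P$, $\mathcal C$ and $\Psi$ for this finite set. Let $\hat p$ be the $L^2$ projection of $\int\hat g(\cdot,t)\,dt$ onto $\mathcal P$, and set

$$\hat C=\operatorname*{arg\,max}_{C\in\mathcal C}\Big\{\Psi(\hat p,C)+\tfrac12\langle C,\hat g\rangle\Big\},\qquad\hat\eta=\eta_{\hat p,\hat C}. \tag{7}$$

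By Theorem 3.1, this program is strongly concave and has no spurious local maxima. Let $Z^{\mathcal A}$ be the step function of cell averages of $Z$.

**Proposition 4.1.** *For every model in $\mathcal G(B)$ and every $\hat g$,*

$$\|\hat C-C\|+\|\hat\eta-\eta\|\lesssim\|\hat g-g\|+(\mathbb E\|Z-Z^{\mathcal A}\|^2)^{1/2}.$$

**Corollary 4.1.** *Let $I=[0,1]$, $\varepsilon=0$ and $m\ge2$. Take $d$ equal cells, and let $\hat g$ be the histogram of the $n$ pairs formed by the first two draws of each unit. If $d\to\infty$ and $d^2/n\to0$, then $\mathbb E\|\hat C-C\|\to0$ for every model in $\mathcal G(B)$.*

This gives the infinite-dimensional consistency sought by Steyer and Greven (2023) for the covariance, with (7) in place of maximum likelihood. Principal functions inherit these bounds. If $\lambda_k$ is at distance $\gamma_k>0$ from all other eigenvalues, then (Bosq, 2000, Lemma 4.3)

$$\min_\pm\|\hat\xi_k\pm\xi_k\|\le2\sqrt2\,\|\hat C-C\|/\gamma_k. \tag{8}$$

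### 4.2 Algorithm

From now on, $I=[0,1]$ and $r\ge1$ is an integer. Let $\mathcal S(r,B)$ be the class of Gaussian models with

$$\mathbb E\|Z\|_{H^r}^2\le B^2,\qquad\text{where }\ \|Z\|_{H^r}^2=\sum_{j=0}^r\|Z^{(j)}\|^2.$$

Since $\int Z=0$, we have $\|Z\|_\infty\le\|Z\|_{H^r}$, and hence $\mathcal S(r,B)\subset\mathcal G(B)$.

Let $P_j$ be the orthogonal projector onto piecewise polynomials of degree less than $r$ on $2^j$ equal intervals. Put $D_0=P_0$ and $D_j=P_j-P_{j-1}$. These operators act on measures through their kernels. With $\rho$ as in (1) and a sufficiently large constant $c_0=c_0(r,B)$, set

$$\ell=\log(12/\rho),\quad J=\lceil r^{-1}\log_2(4/\rho)\rceil,\quad N=2^J,\quad\kappa=c_0\ell^{5/2}\big(1+\sqrt N/m\big).$$

Let $\mathcal V$ be the range of the sparse-grid projector $\Pi=\sum_{j+k\le J}D_j\otimes D_k$.

**Algorithm 1.**

1. In unit $i$, form the empirical measures $\nu_i,\nu_i'$ of two disjoint groups of $\lfloor m/2\rfloor$ draws. Put $U_i=\sum_{j+k\le J}D_j\nu_i\otimes D_k\nu_i'$.
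2. With $[x]_\kappa$ denoting $x$ clipped to $[-\kappa,\kappa]$, choose
$$\hat g\in\operatorname*{arg\,min}_{w\in\mathcal V}\ \sup_{v\in\mathcal V,\ \|v\|\le1}\Big|\langle v,w\rangle-\frac1n\sum_{i=1}^n[\langle v,U_i\rangle]_\kappa\Big|.$$
3. Solve (7) on $\lceil1/\rho\rceil$ equal cells. Return $\hat\eta$, $\hat C$ and the eigenfunctions of $\hat C$.

Step 2 is a directional trimmed mean in the spirit of Lugosi and Mendelson (2021). If $m\le\ell^2$, the clipping is inactive, because $\|U_i\|\lesssim\sqrt{\ell N}$ for all possible data. In that case $\hat g$ is simply the average of the $U_i$.

### 4.3 Minimax rate

**Theorem 4.1.** *Let $n\ge1$, $m\ge2$ and $0\le\varepsilon\le1/2$.*

*(i) For every model in $\mathcal S(r,B)$ and every $Q$, Algorithm 1 satisfies*

$$\mathbb E\big(\|\hat C-C\|+\|\hat\eta-\eta\|\big)\lesssim\rho\log^{5/2}(12/\rho).$$

*(ii) There is $\gamma=\gamma(r,B)>0$ such that all estimators $\tilde C$ and $\tilde\xi_1$ satisfy*

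$$\sup\mathbb E\|\tilde C-C\|\gtrsim\rho,\qquad\sup\mathbb E\min_\pm\|\tilde\xi_1\pm\xi_1\|\gtrsim\rho .$$

*The suprema are over all $Q$ and all models in $\mathcal S(r,B)$ with $\lambda_1-\lambda_2\ge\gamma$.*

By (8), part (i) also applies to every principal function with a fixed eigengap.

**Remark 4.1.** For fixed $m$, the rate is $n^{-r/(2r+1)}+\varepsilon^{2r/(2r+1)}$. Two draws therefore give the whole covariance surface at a one-dimensional nonparametric rate, up to the logarithm. Once $m\ge n^{1/(2r)}$, the rate is $n^{-1/2}+\varepsilon$, which could not be improved by observing the densities exactly. The last term of (1) shows that additional draws also reduce the effect of outliers. A related effect occurs in learning a single discrete distribution from untrusted batches (Qiao and Valiant, 2018).

## 5 Conclusions and discussion

Under the Gaussian model, PCA in Bayes spaces does not require the individual densities to be estimable. Two draws from each identify all principal functions. The inversion is stable, is carried out by a concave program, and gives nearly optimal rates in the presence of outliers.

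Several questions remain. The bounds in Theorem 4.1 differ by a logarithmic factor, and the tuning uses $r$, $B$ and $\varepsilon$. We give no efficient implementation of Step 2 for large $m$, and no rate for $\mu$ as opposed to $\eta$. The constants grow quickly with $B$, and we have not studied numerical performance. Finally, Proposition 2.1 shows that some model assumption is unavoidable, but we do not know how many draws are needed for elliptical models.

## Supplement: Proofs

### Proof of Lemma 2.1

Add a constant to $Z$ so that $S=\int e^Z$ has mean one. Then $\bar\eta=\log\mathbb Ee^Z$ and $\int e^{\bar\eta}=1$. Tilting the law of $Z$ by $\exp\sum_iZ(t_i)$ shifts $Z$ by $h=\sum_iC(t_i,\cdot)$, and $|h|\le kB^2$. Hence

$$\mathbb E\prod_iX(t_i)=\exp\Big(\sum_i\bar\eta(t_i)+\sum_{i<j}C(t_i,t_j)\Big)\,\mathbb E\Big(\int e^{Z+h}\Big)^{-k}.$$

Two applications of Jensen's inequality give

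$$1\le\mathbb ES^{-k}\le\int e^{\bar\eta}\,\mathbb Ee^{-k(Z-\bar\eta)}\le e^{(k^2+k)B^2/2}.$$

The logarithmic errors add up to at most $\big(\binom k2+k^2+\frac{k^2+k}2\big)B^2=2k^2B^2$.

In $\mathcal G(B)$ we have $|\bar\eta|\le2B+B^2/2$, so the case $k=1$ gives $|\log p|\le b$. Conversely, $|\log p|\le b$ gives $|\bar\eta|\le b+2B^2$, which proves the last claim. ∎

### Proof of Lemma 2.2

Put $H=Z'-Z$ and $h(t)=(\mathbb EH(t)^2)^{1/2}$. Then $|\mu-\mu'|\le h$ and $|C(s,t)-C'(s,t)|\le B(h(s)+h(t))$, including on the diagonal. This proves the bounds for $C$ and $\eta$.

For $0\le\tau\le1$, the density $X_\tau\propto e^{Z+\tau H}$ belongs to $\mathcal G(B)$, and

$$\partial_\tau[X_\tau(s)X_\tau(t)]=X_\tau(s)X_\tau(t)\Big[H(s)+H(t)-2\int HX_\tau\Big].$$

Cauchy–Schwarz and Lemma 2.1 with $k=4$ and $k=6$ give $|g-g'|(s,t)\lesssim h(s)+h(t)+\int h$. ∎

### Proof of Proposition 2.1

Let $\phi_1=\mathbf 1_{[0,1/4)}-\mathbf 1_{[1/4,1/2)}$ and $\phi_2=\phi_1(\cdot-1/2)$. The function $\operatorname{artanh}^2$ is not a polynomial on $[-1/2,1/2]$. By Hahn–Banach, some signed measure on this interval annihilates all polynomials of degree at most $m$, but not $\operatorname{artanh}^2$. Normalize and symmetrize its positive and negative parts. This gives independent symmetric variables $U,V$ with the same first $m$ moments and

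$$a:=\mathbb E\operatorname{artanh}^2U>a':=\mathbb E\operatorname{artanh}^2V.$$

For $X=1+U\phi_1+V\phi_2$,

$$\operatorname{clr}X=\operatorname{artanh}(U)\phi_1+\operatorname{artanh}(V)\phi_2+\tfrac14\log\frac{1-U^2}{1-V^2}\,(|\phi_1|-|\phi_2|).$$

The three functions are orthogonal and their coefficients are uncorrelated. Since $|\log(1-u^2)|\le|\operatorname{artanh}u|$ for $|u|\le1/2$, the eigenvalues are $a/2$, $a'/2$ and a number at most $a/8$. The first principal function is therefore proportional to $\phi_1$. Exchanging $U$ and $V$ turns it into a multiple of $\phi_2$. The law of $m$ draws is unchanged, because it depends only on moments of order at most $m$. ∎

### Proof of Proposition 3.1

Let $I=\{1,\dots,d\}$, with weights $\omega_i$. Put

$$\pi_i=\omega_iX(i),\qquad K=\operatorname{diag}(\pi)-\pi\pi^\top,\qquad y_i=e_i-\pi .$$

Then $\Delta X=\Delta\pi$ and $\operatorname{Var}_X(u)=u^\top Ku$. For any matrix $M$, put $|M|_X^2=\|K^{1/2}MK^{1/2}\|_F^2$. For symmetric matrices this agrees with (3), because $e_s-e_{s'}$ has second moment $2K$ when $s,s'$ are independent with law $\pi$.

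The matrix $K$ annihilates constant vectors and is positive definite on their orthogonal complement $V$. We write $K^{-1}$ for its inverse on $V$. Let $Z=\mu+Ax$, where $x$ is standard normal in $\mathbb R^d$ and $AA^\top=C$. Let $A_j$ be the columns of $A$, and let $\partial_j=\partial/\partial x_j$.

*Step 1: curvature.* Let $u_1,\dots,u_d\in V$, and put $M=\sum_jA_ju_j^\top$ and $S=(M+M^\top)/2$. We claim that, at every $x$,

$$\sum_{j,k}u_k^\top\big[\partial_j\partial_kK-(\partial_kK)K^{-1}(\partial_jK)\big]u_j=-2|S|_X^2. \tag{9}$$

The matrix $K$ is the Hessian of $z\mapsto\log\sum_i\omega_ie^{z_i}$. The third and fourth derivatives of this function are the cumulants of $y_T$, where $T\sim\pi$. Define $q\in\mathbb R^d$ by $q_i=y_i^\top My_i$. The third cumulant gives

$$\sum_j(\partial_jK)u_j=\sum_i\pi_iq_iy_i=Kq .$$

So the term subtracted in (9) equals $q^\top Kq$. The fourth cumulant is the fourth moment minus its three pairings, which gives

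$$\sum_{j,k}u_k^\top(\partial_j\partial_kK)u_j=\sum_i\pi_iq_i^2-\Big(\sum_i\pi_iq_i\Big)^2-\operatorname{tr}(M^\top KMK)-\operatorname{tr}(MKMK).$$

The first two terms together equal $q^\top Kq$. The two traces add up to $2|S|_X^2$. This proves (9).

Moreover, $\operatorname{tr}(A^\top KA)=\operatorname{tr}(KC)\le\sum_i\pi_iC_{ii}\le B^2$. Therefore

$$|S|_X^2\le|M|_X^2=\sum_{j,k}(A_j^\top KA_k)(u_j^\top Ku_k)\le B^2\sum_ju_j^\top Ku_j. \tag{10}$$

*Step 2: a Bochner identity.* Steps 2 and 3 follow Cordero-Erausquin (2019, Section 3). For $V$-valued functions of $x$, put $(u,w)_K=\mathbb E[u^\top Kw]$, with norm $\|\cdot\|_K$. The formal adjoint of $\partial_j$ is

$$\partial_j^*=x_j-\partial_j-K^{-1}(\partial_jK),$$

and it satisfies

$$\partial_k\partial_j^*-\partial_j^*\partial_k=\delta_{jk}-K^{-1}\big[\partial_j\partial_kK-(\partial_kK)K^{-1}(\partial_jK)\big].$$

Put $\mathcal L=\sum_j\partial_j^*\partial_j$. Let $u$ be smooth with compact support, and define $M$ and $S$ from $u_j=\partial_ju$. Integration by parts, (9) and (10) give

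$$\begin{aligned}\|\mathcal Lu\|_K^2&=\sum_{j,k}(\partial_k\partial_j^*u_j,u_k)_K\\&=\sum_{j,k}\|\partial_j\partial_ku\|_K^2+\sum_j\|u_j\|_K^2+2\,\mathbb E|S|_X^2\ \ge\ (2+B^{-2})\,\mathbb E|S|_X^2 .\end{aligned} \tag{11}$$

*Step 3: duality.* The functions $\mathcal Lu$ are orthogonal to the constants, and they are dense in the orthogonal complement of the constants. To see this, let $w$ have finite norm and be orthogonal to all of them. Then $\mathcal Lw=0$ in the sense of distributions, so $w$ is smooth by elliptic regularity. Testing against $\chi^2w$, for a smooth compactly supported cutoff $\chi$, gives

$$\sum_j\|\chi\,\partial_jw\|_K^2\le4\sum_j\|(\partial_j\chi)w\|_K^2.$$

Letting $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$ shows that $w$ is constant.

Now let $v$ be the projection of $\Delta\pi$ onto $V$. Since $\partial_j\pi=KA_j$,

$$(v,\mathcal Lu)_K=\mathbb E\sum_jA_j^\top K\Delta Ku_j=\mathbb E\operatorname{tr}(\Delta KSK).$$

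By Cauchy–Schwarz and (11),

$$(v,\mathcal Lu)_K^2\le\mathbb E|\Delta|_X^2\;\mathbb E|S|_X^2\le\frac{\mathbb E|\Delta|_X^2}{2+B^{-2}}\,\|\mathcal Lu\|_K^2 .$$

By density, the squared distance from $v$ to the constants is at most $\mathbb E|\Delta|_X^2/(2+B^{-2})$. This is (4). ∎

### Proof of Theorem 3.1

We keep the notation of the preceding proof. Let $p_0,p_1$ be positive densities, and let $C_0,C_1$ be positive semidefinite with diagonals at most $B^2$. Put

$$p_\tau=p_0+\tau\delta,\qquad C_\tau=C_0+\tau\Delta,\qquad\eta_\tau=\eta_{p_\tau,C_\tau},\qquad g_\tau=g_{p_\tau,C_\tau}.$$

Realize $W$ as $\sqrt{1-\tau}\,W_0+\sqrt\tau\,W_1$, with independent $W_i\sim N(0,C_i)$. The Hessian of the objective in (2) is $\mathbb EK$, which is positive definite modulo constants. Hence $\eta_\tau$ is smooth on $(0,1)$ by the implicit function theorem. It is continuous on $[0,1]$ by coercivity and uniqueness of the minimizer.

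Put $a=\partial_\tau\eta_\tau$ and $Z_\tau=\eta_\tau+W-\frac12\operatorname{diag}C_\tau$. For smooth $F$ with bounded derivatives, Gaussian integration by parts gives

$$\partial_\tau\mathbb EF(Z_\tau)=\mathbb E\,\mathcal DF(Z_\tau),\qquad\mathcal DF=\big(a-\tfrac12\operatorname{diag}\Delta\big)\cdot\nabla F+\tfrac12\operatorname{tr}(\Delta\nabla^2F).$$

We have $\nabla\log\pi_s=y_s$ and $\nabla^2\log\pi_s=-K$. With $v=\Delta\pi$, we also have

$$y_s^\top\Delta y_s-\operatorname{tr}(\Delta K)=(\operatorname{diag}\Delta-2v)\cdot y_s .$$

It follows that

$$\mathcal D\pi_s=\pi_s\,(a-v)\cdot y_s,\qquad\mathcal D(\pi_s\pi_t)=\pi_s\pi_t\big[(a-v)\cdot(y_s+y_t)+y_s^\top\Delta y_t\big].$$

Sum the first identity against a deterministic $u$ and the second against $\Delta$. This gives

$$\langle u,\delta\rangle=\mathbb E\,u^\top K(a-v), \tag{12}$$

$$\partial_\tau\langle\Delta,g_\tau\rangle=2\,\mathbb E\,v^\top K(a-v)+\mathbb E|\Delta|_X^2. \tag{13}$$

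Let $u_*$ be a minimizer in (4). Then $v-u_*$ is orthogonal to all deterministic vectors in the form $(\cdot,\cdot)_K$. By (12),

$$\mathbb E\,v^\top K(a-v)=\langle u_*,\delta\rangle-\mathbb E\operatorname{Var}_X(v-u_*).$$

Inserting this into (13) and applying Proposition 3.1, we obtain

$$\partial_\tau\langle\Delta,g_\tau\rangle\ge\frac{\mathbb E|\Delta|_X^2}{1+2B^2}+2\langle u_*,\delta\rangle. \tag{14}$$

*Part (i).* Take $\delta=0$, and take $B$ large enough for both endpoints. For $F(z)=\log\sum_i\omega_ie^{z_i}$ we have $\mathcal DF=a\cdot\pi-\frac12\pi^\top\Delta\pi$. Hence

$$\partial_\tau\Psi(p,C_\tau)=-\tfrac12\langle\Delta,g_\tau\rangle.$$

This derivative extends continuously to the endpoints, and it is nonincreasing by (14).

*Part (ii).* The whole segment lies in $\mathcal P\times\mathcal C$. By Lemma 2.1, the two-point and four-point moments of $X$ are bounded above and below along it. The marginal integrals of $\Delta$ vanish, so (3) equals $\|\Delta\|^2$ when $X\equiv1$. Therefore

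$$\mathbb E|\Delta|_X^2\gtrsim\|\Delta\|^2.$$

For deterministic $u$,

$$\mathbb E\operatorname{Var}_X(u)=\tfrac12\iint(u(s)-u(t))^2g_\tau(s,t)\gtrsim\Big\|u-\int u\Big\|^2. \tag{15}$$

By orthogonality and Jensen's inequality,

$$\mathbb E\operatorname{Var}_X(u_*)\le\mathbb E\operatorname{Var}_X(v)\le\iint\Delta^2g_\tau\lesssim\|\Delta\|^2. \tag{16}$$

Since $\int\delta=0$, these bounds give $|\langle u_*,\delta\rangle|\lesssim\|\Delta\|\|\delta\|$. Integrating (14) proves (5).

Finally, take $u=a$ in (12). With (15), (16) and $\int a=0$, we get

$$\mathbb E\operatorname{Var}_X(a)=\langle a,\delta\rangle+\mathbb E\,a^\top Kv\lesssim(\mathbb E\operatorname{Var}_X(a))^{1/2}(\|\delta\|+\|\Delta\|).$$

Thus $\|a\|\lesssim\|\delta\|+\|\Delta\|$, and integration proves (6). ∎

### Proof of Theorem 3.2

Let $I$ be finite. A model in $\mathcal G(B)$ has $(p,C)\in\mathcal P\times\mathcal C$, $g=g_{p,C}$ and $\eta=\eta_{p,C}$. Since $p$ is a marginal of $g$, we have $\|p_1-p_0\|\le\|g_1-g_0\|$. The inequality now follows from (5) and (6).

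For general $I$, take increasing finite partitions $\mathcal A$ that generate the $\sigma$-field, ignoring null cells. Each $Z_i^{\mathcal A}$ defines a model in $\mathcal G(B)$ on a finite set, so the inequality holds with a constant independent of $\mathcal A$. By martingale convergence, $\mathbb E\|Z_i-Z_i^{\mathcal A}\|^2\to0$. Lemma 2.2 allows us to pass to the limit.

Thus $g$ determines $C$ and $\eta$, and hence $\mu=\eta-\frac12(\operatorname{diag}C-\operatorname{tr}C)$. ∎

### Proof of Corollary 3.1

By approximation in $W_2$, we may assume that $\nu=\sum_{i=1}^d\nu_i\delta_{z_i}$ with all $\nu_i>0$. For $Y\sim N(0,\Sigma)$, Kantorovich duality gives

$$W_2^2(N(0,\Sigma),\nu)=\operatorname{tr}\Sigma+\sum_i\nu_i|z_i|^2-2M(\Sigma),$$

where

$$M(\Sigma)=\inf_a\Big\{\mathbb E\max_i(a_i+z_i^\top Y)-\sum_i\nu_ia_i\Big\}.$$

Give $\{1,\dots,d\}$ uniform weights, and put $p(i)=d\,\nu_i$ and $C_{ij}=z_i^\top\Sigma z_j$. Then $\max z-\log d\le\log\int e^z\le\max z$ for every vector $z$. Hence, for $\beta>0$, the function

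$$\beta^{-1}\Big[\Psi(p,\beta^2C)+\tfrac12\beta^2\langle p,\operatorname{diag}C\rangle\Big]$$

differs from $M(\Sigma)$ by at most $(\log d)/\beta$. It is concave in $\Sigma$ by Theorem 3.1(i). Let $\beta\to\infty$. ∎

### Proofs of Proposition 4.1 and Corollary 4.1

Let $p^{\mathcal A},g^{\mathcal A},C^{\mathcal A},\eta^{\mathcal A}$ belong to the model $Z^{\mathcal A}$. Since $p^{\mathcal A}\in\mathcal P$ and projection onto a convex set is nonexpansive,

$$\|\hat p-p^{\mathcal A}\|\le\|\hat g-g^{\mathcal A}\|.$$

Put $\Delta=\hat C-C^{\mathcal A}$. Optimality of $\hat C$ along the segment to $C^{\mathcal A}$ gives $\langle\Delta,g_{\hat p,\hat C}\rangle\le\langle\Delta,\hat g\rangle$. Together with (5), this yields

$$c_1\|\Delta\|^2\le\langle\Delta,\hat g-g^{\mathcal A}\rangle+c_2\|\Delta\|\|\hat p-p^{\mathcal A}\|\le(1+c_2)\|\Delta\|\,\|\hat g-g^{\mathcal A}\|.$$

By (6), also $\|\hat\eta-\eta^{\mathcal A}\|\lesssim\|\hat g-g^{\mathcal A}\|$. Lemma 2.2 completes the proof of the proposition.

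The histogram satisfies $\mathbb E\|\hat g-\mathbb E\hat g\|^2\le d^2/n$. As $d\to\infty$, we have $\mathbb E\hat g\to g$ in $L^2$ and $\mathbb E\|Z-Z^{\mathcal A}\|^2\to0$. This proves the corollary. ∎

### Proof of Theorem 4.1(i)

The choice of $J$ gives $J+1\lesssim\ell$ and $N\asymp\rho^{-1/r}$. By (1),

$$N^{-r}+\sqrt{N/(nm)}+\varepsilon\sqrt N/m\lesssim\rho. \tag{17}$$

On $d$ equal cells, $\|Z-Z^{\mathcal A}\|\le\|Z'\|/d$. By Proposition 4.1, it therefore suffices to show that $\mathbb E\|\hat g-g\|\lesssim\ell^{5/2}\rho$. We use the standard bounds

$$\|D_jf\|\lesssim2^{-jr}\|f\|_{H^r},\qquad D_j(t,t)\le P_j(t,t)\lesssim2^j.$$

*Regularity of $X$.* Put $R=\|Z\|_{H^r}$ and $M=\|X\|_\infty\ge1$. Since $X'=Z'X$ and $\int X=1$,

$$M\le1+R\|X\|\le1+R\sqrt M,$$

so $M\le(1+R)^2$. The derivatives of $Z$ of order less than $r$ are bounded by a constant times $R$, and $Z^{(r)}$ enters $X^{(r)}$ linearly. Hence $\|X\|_{H^r}\lesssim(1+R)^{r+2}$. Gaussian moment comparison gives $(\mathbb ER^q)^{1/q}\lesssim\sqrt q$, and so $(\mathbb EM^q)^{1/q}\lesssim q$ for $q\ge2$.

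*Bias.* Let $U$ be the statistic of an uncontaminated unit. Then $\mathbb EU=\Pi g$, and

$$\|g-\Pi g\|^2\le\mathbb E\sum_{j+k>J}\|D_jX\|^2\|D_kX\|^2\lesssim\ell N^{-2r}. \tag{18}$$

*Second moment.* Given $X$, the empirical measures $\nu,\nu'$ are independent, and $\mathbb E[\|D_j\nu\|^2\mid X]\lesssim\|D_jX\|^2+2^j/m$. Summing the products over $j+k\le J$ gives

$$\mathbb E\|U\|^2\lesssim1+N/m+\ell N/m^2. \tag{19}$$

*Directional tails.* We use the following consequence of Pinelis (1994, Theorem 4.1). Let $Y_1,\dots,Y_k$ be i.i.d. in a Hilbert space, with $\mathbb E\|Y_1\|^2\le\sigma^2$ and $\|Y_1\|\le H$. Then their average satisfies

$$(\mathbb E\|\bar Y\|^q)^{1/q}\lesssim\sqrt q\,\sigma+qH/k,\qquad q\ge2. \tag{20}$$

Fix $v\in\mathcal V$ with $\|v\|\le1$, and take $q=2\ell$. The kernel bounds give $\|v\|_\infty\lesssim\sqrt{\ell N}$ and $\sup_t\|v(\cdot,t)\|\lesssim\sqrt N$. Write $\langle v,U\rangle=\int w\,d\nu$, where $w=\int v(\cdot,t)\,d\nu'(t)$.

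Conditionally on $X$, (20) bounds the $q$th moment norm of $\|w\|$ by a constant times $\sqrt{qM}+q\sqrt N/m$. Conditionally on $X$ and $w$, apply (20) again, with $\sigma=\sqrt M\|w\|$ and $H=\|w\|_\infty\lesssim\sqrt{\ell N}$. Combining the two bounds,

$$\mathbb E\big[|\langle v,U\rangle|^q\mid X\big]^{1/q}\lesssim\ell^{3/2}M\big(1+\sqrt N/m\big).$$

Now average over $X$. If $c_0$ is large enough, $(\mathbb E|\langle v,U\rangle|^q)^{1/q}\le\kappa/e$. Since $\sqrt N\lesssim\rho^{-1/2}$,

$$\mathbb E(|\langle v,U\rangle|-\kappa)_+\le\kappa e^{-q}\lesssim\ell^{5/2}\rho. \tag{21}$$

*Conclusion.* Comparing $\hat g$ with the candidate $\Pi g$ in Step 2 gives

$$\|\hat g-\Pi g\|\le2\sup_v\Big|\langle v,\Pi g\rangle-\frac1n\sum_i[\langle v,U_i\rangle]_\kappa\Big|.$$

Replace the contaminated units by independent clean ones. This changes the supremum by at most $2\kappa\varepsilon$ in expectation. The bias due to clipping is bounded by (21). By symmetrization and contraction (Ledoux and Talagrand, 1991, Theorem 4.12), the remaining centered process has expected supremum at most $4(\mathbb E\|U\|^2/n)^{1/2}$. By (17)–(19), all these terms and the bias $\|g-\Pi g\|$ are $\lesssim\ell^{5/2}\rho$. ∎

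### Proof of Theorem 4.1(ii)

It suffices to prove the bound for each term of (1). We use Le Cam's and Assouad's lemmas (Tsybakov, 2009, Chapter 2) and two standard observations. First, taking $Q$ equal to the clean law of a unit gives uncontaminated data. Second, two clean laws $P,P'$ at total variation distance at most $\varepsilon$ can be contaminated to the same law (Chen et al., 2018). Indeed, $(1-\varepsilon)\max(P,P')$ then has mass at most one.

Fix smooth orthonormal functions $\phi_1,\phi_2$ with zero integral and support in $[0,1/2]$. Choose $\beta=\beta(r,B)>0$ small enough that all the models below belong to $\mathcal S(r,B)$. They all have eigengap at least $\gamma=\beta^2$. Below, $c>0$ is a sufficiently small constant.

*The terms $n^{-1/2}$ and $\varepsilon$.* For $0\le\theta\le1/2$, let

$$Z=\beta(G_1\phi_1+G_2\phi_2),\qquad(G_1,G_2)\sim N\Big(0,\begin{pmatrix}2&\theta\\\theta&1\end{pmatrix}\Big).$$

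Compared with $\theta=0$, both $C$ and $\xi_1$ move by an amount of order $\theta$. The draws are a randomization of $(G_1,G_2)$. So the Kullback–Leibler divergence per unit is $O(\theta^2)$, and the total variation distance is $O(\theta)$. Take $\theta=cn^{-1/2}$ and $\theta=c\varepsilon$, respectively.

*The remaining terms.* Let $Z=\beta G(\phi_1+h)$ with $G\sim N(0,1)$. Here $h$ has zero integral, support in $[1/2,1]$, and $\|h\|_{H^r}\le1$. Then

$$C\phi_1=\beta^2(\phi_1+h),\qquad\phi_1+h=\xi_1/\langle\xi_1,\phi_1\rangle,\qquad|\langle\xi_1,\phi_1\rangle|\ge1/\sqrt2 .$$

Thus, in both losses, the distance between the models given by $h$ and $h'$ is $\gtrsim\|h-h'\|$.

Given $G$, the densities along the segment from $h$ to $h'$ are bounded by $e^{O(|G|)}$. Differentiating along this segment, the two endpoint densities have Kullback–Leibler divergence at most $G^2e^{O(|G|)}\|h-h'\|^2$ and total variation distance at most $|G|e^{O(|G|)}\|h-h'\|_1$, up to constant factors. Averaging over $G$, the laws of one unit satisfy

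$$\mathrm{KL}\lesssim m\|h-h'\|^2,\qquad\mathrm{TV}\lesssim m\|h-h'\|_1. \tag{22}$$

For an integer $k\ge1$, let $\psi_1,\dots,\psi_k$ be rescaled copies of one smooth bump with zero integral, supported on disjoint subintervals of $[1/2,1]$ of length $1/(2k)$. Normalize them so that $\|\psi_j\|=1$. Then $\|\psi_j\|_{H^r}\lesssim k^r$ and $\|\psi_j\|_1\lesssim k^{-1/2}$.

First take $k=\lceil(nm)^{1/(2r+1)}\rceil$ and

$$h=ck^{-r-1/2}\sum_j\sigma_j\psi_j,\qquad\sigma\in\{0,1\}^k.$$

By (22), neighboring hypotheses have divergence at most $1/2$ for the whole sample. Assouad's lemma gives the lower bound $k^{-r}\asymp(nm)^{-r/(2r+1)}$, up to a constant.

Finally, if $\varepsilon>0$, take $k=\lceil(m/\varepsilon)^{2/(2r+1)}\rceil$ and compare $h=0$ with $h=ck^{-r}\psi_1$. By (22), the total variation distance is at most $\varepsilon$. The two models are therefore indistinguishable after contamination, while $\|h\|\asymp(\varepsilon/m)^{2r/(2r+1)}$. ∎
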